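\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}

\title[Biconservative hyperspheres in spheres]{Existence and non-existence of biconservative hyperspheres in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study embeddings $\Sph^{n-1}\to\Sph^n$ which are biconservative and do not have constant mean curvature. Examples were known for $n=8,11,14,17$. We construct them for every even $n\ge4$ and for every odd $n$ with $5\le n\le33$. We obtain infinitely many for $4\le n\le19$ and for all even $n\le42$.

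Unlike non-equatorial minimal hyperspheres, they do not exist in all high dimensions: if $n$ is odd and $n>300$, every embedded biconservative hypersphere of $\Sph^n$ has constant mean curvature. No symmetry is assumed. We show that, for odd $n\ge7$, a non-CMC biconservative hypersphere is automatically invariant under some $SO(p+1)\times SO(q+1)$, and we then prove a rigidity theorem for its profile curve. The odd dimensions from $35$ to $299$ remain open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi:\Sigma^{n-1}\to\Sph^n$ be a smooth hypersurface with unit normal $\eta$, shape operator $A$ and mean curvature function $f=\operatorname{trace}A$. It is \emph{biconservative} when the tangential part of its bitension field vanishes, that is, when
\begin{equation}\label{eq:bc}
2A(\grad f)+f\grad f=0 .
\end{equation}
Hypersurfaces of constant mean curvature (CMC) satisfy \eqref{eq:bc} trivially, and the other solutions are called \emph{proper}. By a \emph{hypersphere} we mean a hypersurface diffeomorphic to $\Sph^{n-1}$.

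Chern's spherical Bernstein problem asks whether an embedded minimal hypersphere of $\Sph^n$ must be an equator. Counterexamples were found by Hsiang \cite{H1,H2} in several low dimensions, by Hsiang and Sterling \cite{HS} in further dimensions, and by Tomter \cite{Tom} for all even $n\ge4$. Qin, Wang and Zhou \cite{QWZ} have recently reported a computer-assisted construction for all odd $n\ge9$, so that counterexamples exist for every $n\ge4$.

The biconservative counterpart was opened by Montaldo, Oniciuc, Ratto and Siffert \cite{MORS}. They observed that the profile of an invariant minimal hypersurface is also a biconservative profile, once the multiplicities of the action are tripled. From Hsiang's examples they obtained infinitely many embedded proper biconservative hyperspheres in $\Sph^n$ for $n=8,11,14,17$ \cite[Theorem~1.2]{MORS}. To our knowledge no other dimension was known, and the method requires $n\equiv2\pmod 3$. In view of the minimal case one would expect examples for every $n\ge4$. We show that this is true for even $n$ and false for odd $n$.

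\subsection*{Main results}

The following theorem decides the question in all but finitely many dimensions.

\begin{theorem}[Biconservative hyperspheres]\label{thm:A}
Let $n\ge4$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item If $n\le19$, or if $n$ is even and $n\le42$, then $\Sph^n$ contains infinitely many pairwise non-congruent embedded proper biconservative hyperspheres.
\item If $n$ is even, or if $n\le33$, then $\Sph^n$ contains an embedded proper biconservative hypersphere.
\item If $n$ is odd and $n>300$, then every embedded biconservative hypersphere of $\Sph^n$ is CMC.
\end{enumerate}
\end{theorem}

We do not settle the odd dimensions $35\le n\le299$, and we do not claim that the bounds $33$ and $300$ are optimal.

The examples come from matching two families of profile curves at the equator, as in the work of Hsiang, Sterling and Tomter. In large even dimensions we use the action of $SO(2)\times SO(m)$, as Tomter does. The reduced problem now has fractional exponents, and the exponent $1/3$ has two effects. Profiles close to the equator may turn back at a singular side before they reach the equator. Moreover, a Euclidean profile may cross the minimal cone although it does not oscillate around it, and this gives the odd dimensions from $21$ to $33$.

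\subsection*{Symmetry in odd dimensions}

Part (iii) concerns arbitrary hyperspheres. The first step of its proof is that the symmetry comes for free.

\begin{theorem}[Automatic symmetry]\label{thm:B}
Let $n\ge7$ be odd, and let $\varphi:\Sph^{n-1}\to\Sph^n$ be a proper biconservative immersion. Up to an isometry, its image is invariant under $SO(p+1)\times SO(q+1)$ for some $p,q\ge1$ with $p+q=n-2$. Its profile curve joins the two singular sides of the orbit space and meets them orthogonally. If $\varphi$ is an embedding, the profile is simple.
\end{theorem}

The closest earlier result is local and Euclidean: according to Bibi, Soret and Ville \cite{BSV}, the regular level sets of $f$ on a proper biconservative hypersurface of $\R^n$ are isoparametric. We do not use it. Our argument is global, and it rests on the fact that the tangent bundle of an even-dimensional sphere does not split.

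\subsection*{Rigidity for the product action}

The second step is a statement on curves.

\begin{theorem}[Rigidity of the equator]\label{thm:C}
Let $p,q\ge1$ and $p+q\ge299$. The equator is the only simple solution of the profile equation \eqref{eq:profile} for $SO(p+1)\times SO(q+1)$ which joins the two singular sides, away from the poles, and meets them orthogonally.
\end{theorem}

Cheng, Lai and Wei \cite{CLW} proved that $O(a+1)\times O(b+1)$-invariant embedded minimal hyperspheres are equatorial when $a,b\ge3$. By tripling, this gives the conclusion of Theorem~\ref{thm:C} when $p$ and $q$ are multiples of $3$ and at least $9$. Our proof ends as theirs does, by showing that the two halves of a profile would reach the equator on opposite sides of a meridian. The estimates are different, because they must cover small $p$, where this separation can fail for a half-profile taken alone. For $p\le3$ we therefore use an integral inequality which involves the whole curve.

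The paper is organized as follows. Section~\ref{sec:setting} fixes the equivariant setting. Section~\ref{sec:existence} contains the constructions, Section~\ref{sec:symmetry} the proof of Theorem~\ref{thm:B}, and Section~\ref{sec:rigidity} the proofs of Theorem~\ref{thm:C} and of Theorem~\ref{thm:A}(iii).

\section{The equivariant setting}\label{sec:setting}

We let one of the following groups act on the first factor of $\R^n\oplus\R\supset\Sph^n$:
\[
\begin{array}{lll}
SO(p+1)\times SO(q+1), & n=p+q+2, & (d,m_0,m_1)=(2,q,p),\\[2pt]
SO(2)\times SO(m), & n=2m\ge6, & (d,m_0,m_1)=(4,m-2,1).
\end{array}
\]
The orbit space is the lune of the points $(x,y,z)=(\sin r\cos\vartheta,\sin r\sin\vartheta,\cos r)$ of $\Sph^2$ with $0\le\vartheta\le\pi/d$. Its singular sides are $\Gamma_0=\{\vartheta=0\}$ and $\Gamma_1=\{\vartheta=\pi/d\}$. Up to a constant factor, the orbit volume is a product of linear forms, namely
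\[
V=\sin^{n-2}r\;e^{3\ell(\vartheta)},\qquad
\ell(\vartheta)=\frac{m_0}3\log\sin\frac{d\vartheta}2+\frac{m_1}3\log\cos\frac{d\vartheta}2+\mathrm{const}.
\]
The function $\ell$ is strictly concave. We call $\vartheta_0$ its maximum point and normalize $\ell(\vartheta_0)=0$. Throughout the paper
\[
M=\frac{n-2}3,\qquad N=M+1,\qquad\text{so that}\qquad \ell''(\vartheta_0)=-dM .
\]

For a unit-speed curve $\gamma$ in $\Sph^2$ we put $\nu=\gamma\times\gamma'$ and define $\kappa$ by $\gamma''=-\gamma+\kappa\nu$. By \cite[Theorem~1.1]{MORS}, a solution of
\begin{equation}\label{eq:profile}
3\kappa=\nu(\log|V|)
\end{equation}
in the open lune generates a biconservative hypersurface with $f=-2\kappa$. Let $\delta$ be the angle from $\partial_r$ to $\gamma'$, and let a dot denote $\sin r\,\frac d{ds}$. Then \eqref{eq:profile} becomes \cite[Proposition~10.1]{MORS}
\begin{equation}\label{eq:system}
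\dot z=-(1-z^2)\cos\delta,\qquad \dot\vartheta=\sin\delta,\qquad \dot\delta=\ell'(\vartheta)\cos\delta-Nz\sin\delta .
\end{equation}

On the invariant plane $z=1$, system \eqref{eq:system} describes the solutions of \eqref{eq:profile} in the flat orbit space of $\R^n$, modulo homotheties. We shall use the following fact about it \cite[Theorems~1.4(iv) and~1.5]{MORS}. \emph{The two trajectories issuing from $(\vartheta,\delta)=(0,\pi/2)$ and $(\pi/d,-\pi/2)$ converge to $(\vartheta_0,0)$, and they spiral around this point if}
\begin{equation}\label{eq:osc}
(n+1)^2<12d(n-2).
\end{equation}

The next lemma is classical for the minimal equation (see \cite{HH}). We need it for an arbitrary product of linear forms.

\begin{lemma}\label{lem:wall}
Let $V$ be a product of nonzero linear forms on $\R^3$. Let $\xi\in\Sph^2$ lie on exactly one of the great circles on which $V$ vanishes. Then a real analytic solution of \eqref{eq:profile} passes through $\xi$ orthogonally to this circle. Every solution which is smooth up to $\xi$ and orthogonal to the circle there coincides with it near $\xi$.
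\end{lemma}

\begin{proof}
Choose polar coordinates in which the circle is $\vartheta=0$ near $\xi$, and let $m$ be its multiplicity in $V$. The equation takes the form $\dot r=\sin r\cos\delta$, $\dot\vartheta=\sin\delta$, $\dot\delta=\frac m{3\vartheta}\cos\delta+(\text{analytic terms})$. Multiplied by $\vartheta$, this is an analytic vector field with the line of equilibria $\{\vartheta=0,\ \delta=\pi/2\}$, and the eigenvalues there are $0$, $1$ and $-m/3$. The unstable manifold of the equilibrium over $\xi$ is an analytic curve transversal to $\{\vartheta=0\}$, and it gives the required solution. A solution as in the last assertion converges to this equilibrium exponentially in backward time, so it lies on that curve.
\end{proof}

The unstable curves depend continuously on their base point. For \eqref{eq:system} this remains true at $z=1$, since the system is analytic for all real $z$.

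We call \emph{spanning profile} a solution of \eqref{eq:profile} in the open lune which extends smoothly to two endpoints, one on each singular side and different from the poles, and is orthogonal to the sides there.

\begin{lemma}\label{lem:lift}
A simple spanning profile on which $z$ is not constant generates an embedded proper biconservative hypersphere.
\end{lemma}

\begin{proof}
Equation \eqref{eq:profile} is invariant under reflection in $\Gamma_0$. By Lemma~\ref{lem:wall}, near the endpoint on $\Gamma_0$ the height $z$ is therefore an analytic function of $\vartheta^2$. Identify $\Sph^n$ minus its poles with $\Sph^{n-1}\times(-1,1)$. On $\Sph^{n-1}$ the function $\vartheta^2$ is the squared distance from a singular orbit, and it is smooth near that orbit. So the hypersurface is a smooth graph there, and likewise at the other end.

Parametrize the profile as $(\vartheta(\theta),z(\theta))$, $\theta\in[0,\pi/d]$, with $\vartheta(\theta)=\theta$ near both ends. Move each point of $\Sph^{n-1}$ with angular coordinate $\theta$, along the geodesic normal to the orbits, to the angular coordinate $\vartheta(\theta)$, and give it the height $z(\theta)$. This is a smooth embedding of $\Sph^{n-1}$ onto the hypersurface, and \eqref{eq:bc} holds everywhere by continuity. If $f=-2\kappa$ were constant, the profile would be a circle orthogonal to both sides, hence a parallel $z=\mathrm{const}$.
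\end{proof}

\section{Construction of the hyperspheres}\label{sec:existence}

\subsection{Caps and their matching}

For $i=0,1$ and $\zeta\in(0,1]$, let $C_i(\zeta)$ be the trajectory of \eqref{eq:system} which leaves $\Gamma_i$ orthogonally at the height $z=\zeta$. The Lyapunov function of \cite{MORS} takes the form
\begin{equation}\label{eq:E}
E=e^{\ell(\vartheta)}\cos\delta,\qquad \dot E=Nz\,e^{\ell}\sin^2\delta .
\end{equation}
Along $C_i(\zeta)$ it increases from $0$ as long as $z>0$. Since $e^\ell\ge E$ and $\cos\delta\ge E$, the trajectory stays away from the sides. If $\zeta<1$, the height decreases strictly and reaches $0$ transversally, in finite time. We call the arc up to this time a \emph{cap}.

A cap never meets the solution $(\vartheta,\delta)\equiv(\vartheta_0,0)$. So we can define a continuous angle $\phi$, with initial value in $(0,\pi/2)$, by
\[
(-1)^i(\vartheta_0-\vartheta,\ \delta)=\varrho\,(\cos\phi,\sin\phi),\qquad\varrho>0 .
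\]
By \eqref{eq:system}, $\phi$ crosses the multiples of $\pi/2$ only upwards. Let $E_i(\zeta)\in(0,1)$ and $\phi_i(\zeta)$ be the values of $E$ and $\phi$ at the end of the cap. They are continuous on $(0,1)$.

\begin{lemma}\label{lem:limits}
We have $E_i(\zeta)\to0$ as $\zeta\to0$, and $E_i(\zeta)\to1$ as $\zeta\to1$. If \eqref{eq:osc} holds, then $\phi_i(\zeta)\to+\infty$ as $\zeta\to1$.
\end{lemma}

\begin{proof}
By \eqref{eq:system} and \eqref{eq:E}, $|d(E^2)/dz|\le2Nz/(1-z^2)$. Hence $E_i(\zeta)^2\le-N\log(1-\zeta^2)$. As $\zeta\to1$, the cap follows $C_i(1)$ for an arbitrarily long time. Along $C_i(1)$ we have $E\to1$, and $\phi\to+\infty$ under \eqref{eq:osc}. Afterwards $E$ cannot decrease and $\phi$ cannot lose more than $\pi/2$.
\end{proof}

\begin{proposition}\label{prop:match}
Let $J$ be an odd integer and let $0<e<e'<1$. Assume that $\phi_0(\zeta_0)+\phi_1(\zeta_1)$ is smaller than $J\pi$ whenever $E_0(\zeta_0)=E_1(\zeta_1)=e$, and larger than $J\pi$ whenever $E_0(\zeta_0)=E_1(\zeta_1)=e'$. Then there are $\zeta_0,\zeta_1$ with
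\[
E_0(\zeta_0)=E_1(\zeta_1)\in[e,e'],\qquad \phi_0(\zeta_0)+\phi_1(\zeta_1)=J\pi .
\]
The cap $C_0(\zeta_0)$ and the mirror image of $C_1(\zeta_1)$ in the equator generate an embedded proper biconservative hypersphere.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:limits}, each of the plane curves $(E_0,\phi_0)$ and $(E_1,J\pi-\phi_1)$ has an arc which crosses the strip $e\le E\le e'$. These arcs are in opposite orders on the two edges of the strip, so they meet.

Let $(\vartheta,\delta)$ and $(\tilde\vartheta,\tilde\delta)$ be the final data of the two caps. Since $J$ is odd, $(\vartheta,\delta)$ and $(\tilde\vartheta,-\tilde\delta)$ lie on the same ray issuing from $(\vartheta_0,0)$. The function $E$ is even in $\delta$ and strictly decreasing along such rays, so the two points coincide. System \eqref{eq:system} is invariant under $(z,\delta)\mapsto(-z,-\delta)$ combined with time reversal. The two arcs therefore form a spanning profile with $z$ strictly decreasing, and Lemma~\ref{lem:lift} applies.
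\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:A}(i)}]
Condition \eqref{eq:osc} holds for $d=2$ when $4\le n\le19$, and for $d=4$ when $6\le n\le42$. Take $e=1/2$. By Lemma~\ref{lem:limits} the sets $\{E_i=1/2\}$ are compact, so $\phi_i$ is bounded on them. If $E_i(\zeta)$ is close to $1$, then $\zeta$ is close to $1$. Hence Proposition~\ref{prop:match} applies to every large odd $J$, with $e'$ close to $1$.

The resulting heights $\zeta_0,\zeta_1$ are bounded away from $0$, so $\max(\zeta_0,\zeta_1)\to1$ as $J\to\infty$. Passing to the limit in \eqref{eq:profile} at the endpoint on $\Gamma_i$, we find
\[
(m_i+3)|\kappa|=(n-2-m_i)\,\frac{\zeta_i}{\sqrt{1-\zeta_i^2}} .
\]
Thus $\max|f|\to\infty$, and there are infinitely many congruence classes.
\end{proof}

\subsection{The non-oscillating case}

When \eqref{eq:osc} fails we apply Proposition~\ref{prop:match} with $J=3$. This requires bounds on the angles at both ends of the range of $\zeta$. A low cap may turn back near a side of multiplicity $1$ or $2$, but not near a side of larger multiplicity.

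\begin{lemma}\label{lem:low}
If $m_0\ge3$, then $\phi_0(\zeta)<2\pi$ and $\phi_1(\zeta)<\pi$ for all small $\zeta$.
\end{lemma}

\begin{proof}
Otherwise there are caps with $\zeta\to0$ containing an arc on which $\vartheta$ decreases from $\vartheta_0$ to a value $\vartheta_2$ where $\delta=0$. Since $E\to0$ uniformly and $e^{\ell(\vartheta_2)}=E$ at that point, $\vartheta_2\to0$. Let $z_1>0$ be the height of the arc at $\vartheta=\vartheta_0/2$.

On $[\vartheta_0/2,\vartheta_0]$ the quantity $\cos\delta=Ee^{-\ell}$ is small. So $|dE/d\vartheta|=Nze^\ell|\sin\delta|$ is at least a fixed multiple of $z_1$. Hence $E\ge cz_1$ on the rest of the arc, with $c>0$ independent of $\zeta$. There
\[
\Bigl|\frac{dz}{d\vartheta}\Bigr|\ge(1-z^2)\cos\delta\ge\frac c2\,z_1e^{-\ell},
\qquad\text{so that}\qquad
z_1\ge\frac c2\,z_1\int_{\vartheta_2}^{\vartheta_0/2}e^{-\ell}\,d\vartheta .
\]
The integral diverges as $\vartheta_2\to0$, because $m_0\ge3$. This is a contradiction.
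\end{proof}

\begin{lemma}\label{lem:high}
Let $k\in\{2,3\}$ satisfy $2k<N$ and $k(N-k)<dM$. Let $j\ge0$ be an integer such that $\phi>j\pi$ somewhere on $C_i(1)$. Then $\phi_i(\zeta)>j\pi+k\pi/2$ for all $\zeta$ close to $1$.
\end{lemma}

\begin{proof}
Put $z=-\tanh\rho$, so that $\dot\rho=\cos\delta$, and let
\[
\mathcal R_\mu(\rho,\phi)=\sin^2\phi+N\tanh\rho\,\sin\phi\cos\phi+\mu\cos^2\phi .
\]
By \eqref{eq:system}, $d\phi/d\rho=\mathcal R_{dM}(\rho,\phi)+O(\varrho)$. Fix any $\rho_0<0$. As in Lemma~\ref{lem:limits}, for $\zeta$ close to $1$ we have $\phi>j\pi$ on $[\rho_0,0]$, and the error term is as small as we wish there.

The functions
\[
U_2=\sinh^2\rho-\frac1{N-2},\qquad U_3=\frac{3\sinh\rho}{N-4}-\sinh^3\rho
\]
solve $U_k''-N\tanh\rho\,U_k'+k(N-k)U_k=0$. Hence the argument $\psi$ of $(U_k,-U_k')$ solves $\psi'=\mathcal R_{k(N-k)}(\rho,\psi)$, with $\psi(-\infty)=\arctan k$ and $\psi(0)=k\pi/2$.

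By our assumptions the polynomial $t^2-Nt+dM$ is positive on $[0,k]$. So there is $\varepsilon>0$ such that $\mathcal R_{dM}\ge\varepsilon$ for $\rho\le0$ and $0\le\phi\le\arctan k+\varepsilon$. Choose $\rho_1<0$ with $\psi(\rho_1)<\arctan k+\varepsilon$, and then $\rho_0$ much smaller than $\rho_1$. For $\zeta$ close to $1$ we obtain $\phi(\rho_1)-j\pi>\psi(\rho_1)$.

Since $dM>k(N-k)$, the solution of $\chi'=\mathcal R_{dM}(\rho,\chi)$ with $\chi(\rho_1)=\psi(\rho_1)$ has $\chi(0)>k\pi/2$. The claim follows by comparison and continuous dependence on $[\rho_1,0]$.
\end{proof}

For $d=2$ only $k=2$ is available in the dimensions we need, and one more half-turn is required. It is provided by the Euclidean profile.

\begin{lemma}\label{lem:cross}
Let $d=2$, $p=1$ and $n\le33$. Then $\phi>\pi$ somewhere on $C_1(1)$.
\end{lemma}

\begin{proof}
It suffices to show that the trajectory meets $\vartheta=\vartheta_0$. Indeed, $|\vartheta-\vartheta_0|$ increases while $\pi/2<\phi<\pi$, and it tends to $0$.

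Put $a=1/3$ and $b=q/3$, so that $M=a+b\le31/3$. The trajectory describes a curve in the quadrant $x,y>0$ which leaves the axis $x=0$ orthogonally. In arc length it satisfies $(x^ay^by')'=bx^ay^{b-1}>0$. It is therefore a graph $x(y)$, with $x_{yy}=(1+x_y^2)(a/x-bx_y/y)$. Set
\[
D=y\frac d{dy},\qquad v=\frac{bx^2}{y^2},\qquad u=a-v,\qquad h=\frac12Dv,\qquad g=h-u .
\]
The ray $\vartheta=\vartheta_0$ is $u=0$. Using $x_y=(a+g)/\sqrt{bv}$, the equation becomes
\begin{equation}\label{eq:euclid}
Du=-2h,\qquad Dg=h-g(M+g+h)+\frac{h^2(1-g)}v .
\end{equation}
Near the axis $y$ is an even analytic function of $x$, so $g$ is analytic in $v$. Then \eqref{eq:euclid} gives $g=1-\frac{9N}{40}v+O(v^2)$. At infinity $u$, $g$ and $h$ tend to $0$.

Assume that $u>0$ throughout, and let $U(g)=g(5+g)/18$. Since $9N/40\le51/20<18/7=1/U'(1)$, we have $u<U(g)$ just after the start. At a first point with $u=U(g)$ we would have $0<g<1$, $v=(1-g)(6+g)/18$ and $h=g(23+g)/18$. Hence
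\[
D\bigl(u-U(g)\bigr)=-gU'(g)\Bigl(\frac{55}3-\frac{289}{3(6+g)}+\frac{41}{5+2g}-M\Bigr).
\]
The bracket is at least $\frac{48g^2-47g+13}{3(6+g)(5+2g)}$, which is positive. This is impossible at a first contact.

So $g>0$ and $0<\mu<(5+g)/18$ throughout, where $\mu=u/g$. By \eqref{eq:euclid}, $D\mu=M\mu-(1+\mu)(2+\mu)+o(1)$ at infinity. For $0\le\mu\le5/18$ the main term is at most $\frac{22}3\mu-2-\mu^2\le-\frac{13}{324}$. Thus $\mu$ becomes negative, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:A}(ii)}]
By (i), it remains to treat the even $n\ge44$ and the odd $n$ with $21\le n\le33$.

In the first case take $SO(2)\times SO(n/2)$. Lemma~\ref{lem:high} with $k=3$ and $j=0$ gives $\phi_0,\phi_1>3\pi/2$ for $\zeta$ near $1$. In the second case take $p=1$ and $q=n-3$. Lemma~\ref{lem:high} with $k=2$, together with Lemma~\ref{lem:cross}, gives $\phi_0>\pi$ and $\phi_1>2\pi$ for $\zeta$ near $1$.

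In both cases $m_0\ge3$, so Lemma~\ref{lem:low} applies. By Lemma~\ref{lem:limits}, the hypotheses of Proposition~\ref{prop:match} hold with $J=3$, $e$ near $0$ and $e'$ near $1$.
\end{proof}

\section{Symmetry in odd dimensions}\label{sec:symmetry}

In this section $\varphi:\Sigma\to\Sph^n$ is a smooth proper biconservative immersion, and $\Sigma$ is diffeomorphic to $\Sph^{n-1}$. We first show that $\Sigma$ is swept out by copies of one analytic curve. We then use the topology of $\Sigma$.

\subsection{The profile curve}

The local picture is well known (see \cite{HV,BSV} for $\R^n$), and we recall it. Where $\grad f\neq0$, put $e=\grad f/|\grad f|$. By \eqref{eq:bc}, $Ae=-\frac f2e$. A principal curvature of locally constant multiplicity at least two is constant along its eigenspaces, so $-f/2$ is simple on a dense subset of $\{\grad f\ne0\}$. The Codazzi equation gives $(A+\frac f2)\nabla_ee=0$. Hence $\nabla_ee=0$.

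By Sard's theorem $f$ has a nonempty regular level set. Let $L$ be one of its components. For $P\in L$ let $c_P(s)=c(P,s)$, $s\in\R$, be the geodesic of $\Sigma$ with initial velocity $e$. Fix a positive orthonormal basis $\varepsilon_0,\varepsilon_1,\varepsilon_2$ of $\R^3$. Let $F_P:\R^3\to\R^{n+1}$ be the linear isometry which sends it to $\varphi(P),d\varphi(e),\eta(P)$.

These three normal fields of $L$ are parallel in its normal bundle in $\R^{n+1}$. For $\xi\in\R^3$, the differential of $P\mapsto F_P(\xi)$ is therefore $d\varphi\circ B_P(\xi)$, where
\[
B_P(\xi)=\xi_0\,\mathrm{Id}+\xi_1\nabla e-\xi_2A\qquad\text{on }T_PL .
\]
By the Ricci equation these symmetric operators commute. Their joint eigenvalues are $n-2$ linear forms $w(\xi)$ with $w(\varepsilon_0)=1$, which we call the \emph{forms at $P$}. Let $V_P=\det B_P$ be their product.

Consider, on an interval containing $0$, the condition
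\begin{equation}\label{eq:good}
\grad f\ \text{is parallel to}\ c_P'\quad\text{and}\quad Ac_P'=-\tfrac f2\,c_P',\qquad\text{for all }P\in L .
\end{equation}
It holds for small $s$. Under \eqref{eq:good}, the Gauss lemma shows that $\kappa(s)=-\frac12f(c_P(s))$ does not depend on $P$. Let $\gamma$ be the curve in $\Sph^2$ with curvature $\kappa$ and initial frame $(\varepsilon_0,\varepsilon_1,\varepsilon_2)$. The Frenet equations give
\begin{equation}\label{eq:sweep}
\varphi(c_P(s))=F_P(\gamma(s)),\qquad \eta(c_P(s))=F_P(\nu(s)).
\end{equation}

Let $X$ be a joint eigenvector with form $w$, and let $J=dc(X)$ be the corresponding Jacobi field. Differentiating \eqref{eq:sweep}, we obtain
\[
d\varphi(J)=w(\gamma)\,d\varphi(X),\qquad d\varphi(AJ)=-w(\nu)\,d\varphi(X).
\]
This has two consequences.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If $w(\gamma(s))=0$, then $w(\nu(s))=0$. So the zero is simple, and $\{w=0\}$ is the great circle normal to $\gamma$ at $\gamma(s)$.
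\item Where $V_P(\gamma)\neq0$, the principal curvatures are $\kappa$ and the numbers $-w(\nu)/w(\gamma)$. Since $f=-2\kappa$, the curve $\gamma$ solves \eqref{eq:profile} with $V=V_P$.
\end{enumerate}

\begin{proposition}\label{prop:global}
Condition \eqref{eq:good} holds on the whole of $\R$, and $\kappa$ is real analytic and not constant.
\end{proposition}

\begin{proof}
By (a), (b) and Lemma~\ref{lem:wall}, $\gamma$ is analytic on every open interval containing $0$ on which \eqref{eq:good} holds. Also $\kappa'(0)\ne0$. Suppose that the largest such interval has a finite right endpoint $s_1$. By continuity \eqref{eq:good} holds at $s_1$, and $\gamma$ is smooth up to $s_1$. By (a) and Lemma~\ref{lem:wall} it extends analytically beyond $s_1$. So $\kappa'$ vanishes at $s_1$, from the left, to a finite order $k\ge0$.

Put $t=s-s_1$. The smooth functions $(f\circ c_P)'$ all vanish at $t=0$ to order exactly $k$. Since $L$ is compact, there is $\varepsilon>0$ such that $|(f\circ c_P)'|\ge\varepsilon t^k$ for $0<t<\varepsilon$ and all $P$.

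Fix $P$. For $0<t<\varepsilon$ choose the sign in $\hat e=\pm e$ so that $\langle\hat e,c_P'\rangle>0$, and let $Y=\hat e-c_P'$. The component of $\grad f$ normal to $c_P$ is smooth and vanishes for $t\le0$. Hence $Y=O(t^j)$ for every $j$.

For small $t<0$ the eigenvalues of $\Hess f$ along $c_P$ are $-2\kappa''$ and the numbers $-2\kappa'w(\gamma')/w(\gamma)$. By (a) they are $O(|t|^{k-1})$. Since $\Hess f$ is smooth, the same bound holds for $t>0$. Thus $|\nabla\hat e|\le|\Hess f|/|\grad f|\le C/t$ along $c_P$.

Now $\nabla_{\hat e}\hat e=0$ gives $\nabla_{c_P'}Y=-\nabla_Y\hat e$. So $t^{-2C}|Y|^2$ is non-increasing. It tends to $0$ as $t\to0^+$, and therefore $Y=0$. Thus \eqref{eq:good} holds for $0<t<\varepsilon$, a contradiction. The left endpoint is treated in the same way.
\end{proof}

\subsection{The focal sets}

The picture we now obtain is the usual one for transnormal functions (compare \cite{Wang}). We give the argument, since $f$ may have degenerate critical sets.

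\begin{lemma}\label{lem:focal}
The number $m(s)=\dim\ker B_P(\gamma(s))$ does not depend on $P$. The set $\mathcal S=\{s:m(s)>0\}$ is an infinite arithmetic progression. For $s\in\mathcal S$, the curve $\gamma$ is symmetric with respect to its normal great circle at $\gamma(s)$.

If $s_0<0<s_1$ are consecutive elements of $\mathcal S$, then $\Sigma$ is the union of two disc bundles, glued along $L$. They are obtained from $L\times[s_0,0]$ and $L\times[0,s_1]$ by collapsing the connected components of the fibres of $c(\cdot,s_0)$ and $c(\cdot,s_1)$.
\end{lemma}

\begin{proof}
Where $\kappa'\ne0$, the geodesics $c_P$ are flow lines of $\pm e$. There $J'=\pm\nabla_Je$, so $J$ cannot have a simple zero. Hence $B_P(\gamma(s))$ can be singular only on the discrete set $\{\kappa'=0\}$. For small $\varepsilon>0$, the symmetric operator $B_P(\gamma(s-\varepsilon))B_P(\gamma(s+\varepsilon))$ is invertible for all $P$. By (a), its index is $\dim\ker B_P(\gamma(s))$. This index is constant on the connected manifold $L$.

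Let $s\in\mathcal S$. The map $c(\cdot,s)$ has constant rank $n-2-m(s)$, so its image is locally a submanifold of codimension $m(s)+1$. Each component of a fibre is a compact manifold of dimension $m(s)$. The map $P\mapsto c_P'(s)$ sends it injectively and immersively into the unit normal sphere of this submanifold, hence diffeomorphically onto it. The components are therefore the points of a compact manifold $K_s$ immersed in $\Sigma$, and $L$ is identified with the unit normal bundle of $K_s$.

The antipodal map of this bundle is a diffeomorphism $P\mapsto P^*$ of $L$ with $c_P(s+t)=c_{P^*}(s-t)$. So $\kappa$ and $\mathcal S$ are symmetric about $s$, and the symmetry of $\gamma$ follows.

If $\mathcal S$ were empty or a single point $s$, then $c$ would give a local diffeomorphism to $\Sigma$ from $L\times\R$, or from the normal bundle of $K_s$. The pulled back metric would be complete, so this would be a non-compact covering of $\Sigma$, which is impossible. Hence $\mathcal S$ has at least two points, and by symmetry it is an arithmetic progression. The union of the two disc bundles is a closed connected manifold, which $c$ maps to $\Sigma$ by a local diffeomorphism. This is a diffeomorphism, since $\Sigma$ is simply connected.
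\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:B}}]
Let $\Lambda_0$ and $\Lambda_1$ be the great circles normal to $\gamma$ at $\gamma(s_0)$ and $\gamma(s_1)$. If they coincide, put $\xi_*=\gamma(s_1)$. Otherwise let $\xi_*$ be one of their two common points.

\emph{Step 1: the rank of $B_P(\xi_*)$ is constant.} If $\Lambda_0=\Lambda_1$, this is part of Lemma~\ref{lem:focal}. Let $\Lambda_0\neq\Lambda_1$. The normal circles at the times of $\mathcal S$ are obtained from $\Lambda_0$ and $\Lambda_1$ by repeated reflections, so they all contain $\xi_*$. By (a), every form at $P$ which has a zero on $\gamma(\R)$ vanishes at $\xi_*$.

Conversely, $\gamma(\R)$ is invariant under a nontrivial rotation about $\xi_*$. A form which vanishes at $\xi_*$ has mean zero on the closure of each orbit of this rotation, so it cannot be positive on $\gamma(\R)$. Thus the forms vanishing at $\xi_*$ are exactly those which define the normal circles at the times $s\in\mathcal S$. Their multiplicities $m(s)$ do not depend on $P$.

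\emph{Step 2: this rank is zero.} Since $\xi_*\in\Lambda_i$, we have $\ker B_P(\gamma(s_i))\subset\ker B_P(\xi_*)$. So $P\mapsto F_P(\xi_*)$ factors through both $K_{s_0}$ and $K_{s_1}$. By Lemma~\ref{lem:focal}, the formula
\[
\Psi(c_P(s))=F_P(\xi_*),\qquad s_0\le s\le s_1,
\]
defines a smooth map on $\Sigma$. Its rank is constant and at most $n-2$, so $\ker d\Psi$ is a nonzero subbundle of $T\Sigma$.

Suppose that it is not all of $T\Sigma$. Then $T\Sigma$ is the sum of two orientable bundles of ranks between $1$ and $n-2$, whose Euler classes vanish because $\Sigma$ is a sphere. This contradicts $\chi(\Sigma)=2$, which holds since $n$ is odd. Hence $F_P(\xi_*)$ is a constant vector, and every form vanishes at $\xi_*$.

\emph{Step 3: conclusion.} If $\Lambda_0=\Lambda_1$, then $V_P$ is a power of a single form. By Lemma~\ref{lem:wall}, $\gamma$ is then a great circle, contradicting Proposition~\ref{prop:global}. So $\Lambda_0\ne\Lambda_1$. By Step 1 and the normalization $w(\varepsilon_0)=1$, the forms do not depend on $P$.

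Let $\xi,\xi'$ be an orthonormal basis of $\xi_*^\perp$, with $\xi$ along the projection of $\varepsilon_0$. Then $P\mapsto F_P(\xi)$ is a hypersurface of the unit sphere of $F_P(\xi_*)^\perp$, with constant principal curvatures $-w(\xi')/w(\xi)$. At least two of them are distinct.

By the theorems of Cartan and M\"unzner \cite[Chapter~3]{CR}, the number of distinct principal curvatures is $2$, $3$, $4$ or $6$. The dimension of the hypersurface is even in the last two cases, and it is $3$, $6$, $12$ or $24$ in the second. Here the dimension $n-2$ is odd and at least $5$. So there are two principal curvatures, and the image is a standard product $\Sph^p\times\Sph^q$.

In suitable coordinates, $F_P(x,y,z)=(x\,\mathbf u(P),y\,\mathbf v(P),z)$ with $(\mathbf u,\mathbf v)$ mapping onto $\Sph^p\times\Sph^q$, and $V_P$ is a multiple of $x^py^q$. By \eqref{eq:sweep}, $\varphi(\Sigma)$ is generated by the spanning profile $\gamma|_{[s_0,s_1]}$. A double point of this arc gives a double point of $\varphi$.
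\end{proof}

\section{Rigidity for the product action}\label{sec:rigidity}

In this section $d=2$, and we put $a=p/3$, $b=q/3$ and $W=x^ay^b$, so that $M=a+b$. We do not assume $a\le b$. Let $\gamma:[0,s_*]\to\Sph^2$ be a simple spanning profile other than the equator, running from the side $x=0$ to the side $y=0$. Our aim is to reach a contradiction when $M\ge299/3$.

Equation \eqref{eq:profile} reads $\kappa=\nu(\log W)$, or equivalently
\begin{equation}\label{eq:laplace}
\frac1W\,(W\gamma')'=\Bigl(\frac ax,\frac by,0\Bigr)-N\gamma .
\end{equation}

\subsection{The shape of the profile}

For minimal hypersurfaces the next lemma follows from the two-piece property \cite{Ros,CS}, which is how it is obtained in \cite{CLW}. Since our exponents are fractional, we give a direct proof. It is an argument of Frankel type in a hemisphere (compare \cite{NZ}).

\begin{lemma}\label{lem:two}
The function $z$ has exactly one zero on $[0,s_*]$, and it changes sign there.
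\end{lemma}

\begin{proof}
By uniqueness, the zeros of $z$ are interior and simple. By \eqref{eq:laplace}, $\int Wz\,ds=0$, so there is at least one. If there are two or more, then $\gamma$ has two maximal arcs in the same open hemisphere, and their closures are disjoint. Write $\gamma=(x,y,z)$ for a point of the first and $\tilde\gamma=(\tilde x,\tilde y,\tilde z)$ for a point of the second.

The function $(1-\langle\gamma,\tilde\gamma\rangle)/(z\tilde z)$ attains a minimum $\varepsilon>0$. With $\mathcal B=\operatorname{diag}(1,1,1+\varepsilon)$, the function $\psi(s,\tilde s)=\langle\gamma,\mathcal B\tilde\gamma\rangle$ then attains its maximum $1$. This does not happen at an endpoint of the profile: at $s=0$ we have $\psi_s=\tilde x>0$, at $s=s_*$ we have $\psi_s=-\tilde y<0$, and likewise for $\tilde s$.

At the maximum, $\gamma'$ is orthogonal to $\gamma$ and to $\mathcal B\tilde\gamma$. These two vectors are independent, since $\langle\gamma,\mathcal B\tilde\gamma\rangle=1<|\mathcal B\tilde\gamma|$. Choose a horizontal unit vector $\mathbf n$ with $\langle\mathbf n,\gamma\rangle=\langle\mathbf n,\tilde\gamma\rangle=:c$. Then $\gamma'=\pm(\mathbf n-c\gamma)/\sqrt{1-c^2}$, and similarly for $\tilde\gamma'$. It follows that $|\psi_{s\tilde s}|=1$. By \eqref{eq:laplace},
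\[
\psi_{ss}+\psi_{\tilde s\tilde s}+2|\psi_{s\tilde s}|
=a\Bigl(\frac{\tilde x}x+\frac x{\tilde x}-2\Bigr)+b\Bigl(\frac{\tilde y}y+\frac y{\tilde y}-2\Bigr)>0 ,
\]
which is impossible at a maximum.
\end{proof}

After a reflection we may assume $z(0)>0$. Define
\[
k=-\frac{\nu_x}x,\qquad l=\frac{\nu_y}y,\qquad X=\frac{x'}x,\qquad Y=\frac{y'}y,\qquad S=k-\kappa,\qquad R=l+\kappa .
\]
Then $\kappa=bl-ak$, so that $S=(a+1)k-bl$ and $R=(b+1)l-ak$. The functions $k$ and $l$ are smooth on $[0,s_*]$, and $S(0)=R(s_*)=0$.

By \eqref{eq:laplace}, $(W\nu_y)'=aWz/x$ and $(W\nu_x)'=-bWz/y$. Since $W$ vanishes at both ends, Lemma~\ref{lem:two} gives $k,l>0$ in the interior. This also holds at the ends, where $l(0)=z/y$ and $k(s_*)=-z/x$.

The frame $(\gamma,\gamma',\nu)$ is orthonormal, and hence
\begin{equation}\label{eq:frame}
kl=1+XY,\qquad x^{-2}=1+X^2+k^2,\qquad y^{-2}=1+Y^2+l^2 .
\end{equation}
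The Frenet equations now give
\begin{gather*}
k'=-XS,\qquad l'=-YR,\qquad X'=X(Y-X)-kR,\qquad Y'=Y(X-Y)-lS,\\
S'=-(a+1)XS+bYR,\qquad R'=aXS-(b+1)YR .
\end{gather*}
Let $\omega=lk'-kl'=kYR-lXS$. Differentiating, we find that the terms in $XY$ cancel and
\begin{equation}\label{eq:omega}
(W\omega)'=2W\bigl(X^2lS-Y^2kR\bigr).
\end{equation}
This is a reduced form of Simons' identity. Its use for a quotient of curvatures is modelled on Huisken's treatment of self-shrinkers \cite{Hui}. The quotient we need is
\[
g=\frac\kappa k=\frac{bl}k-a,\qquad\text{for which}\qquad k^2g'=-b\,\omega .
\]

\begin{lemma}\label{lem:range}
We have $-a/(b+1)\le g\le1$, that is, $R,S\ge0$. If $b>1$, then at every point
\begin{equation}\label{eq:upper}
y^2W\omega\le\sqrt{\frac\pi2}\;\frac N{b+1}\Bigl(\frac{a+1}N\Bigr)^{a/2}(b-1)^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $g(0)=1$ and $g(s_*)=-a/(b+1)$. Where $g>1$ we have $S<0<R$, so $(Wk^2g')'\ge0$ by \eqref{eq:omega}. Where $g<-a/(b+1)$ the opposite inequalities hold. The first assertion follows from the maximum principle. In particular $(y'/x)'=-ylS/x\le0$, so $y$ first increases and then decreases.

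Substituting $kYR=\omega+lXS$ in \eqref{eq:omega}, we obtain
\[
(y^2W\omega)'=2y^2WlS\,X(X-Y).
\]
Consider the set where $X(X-Y)<0$. There $X(X-Y)\ge-Y^2/4$ and $0<XY<Y^2$. So \eqref{eq:frame} gives $1\le kl\le y^{-2}$, and
\[
lS=(1-g)kl\le\frac N{b+1}\,y^{-2} .
\]
Moreover $S\ge0$ gives $k^2\ge\frac b{a+1}kl\ge\frac b{a+1}$ on this set, so $x^2\le(a+1)/N$ by \eqref{eq:frame}. Integrating from $s_*$, where $y^2W\omega=0$, we get
\[
y^2W\omega\le\frac N{2(b+1)}\Bigl(\frac{a+1}N\Bigr)^{a/2}\int_0^{s_*}y^{b-2}y'^2\,ds .
\]
Since $y'^2\le1-y^2\le-2\log y$, the last integral is at most
\[
2\int_0^1y^{b-2}\sqrt{-2\log y}\,dy=\sqrt{2\pi}\,(b-1)^{-3/2}.\qedhere
\]
\end{proof}

\subsection{The profile as a graph}

Put
\[
t=\frac{\sqrt b\,z}y,\qquad T=t^2,\qquad v=\frac{bx^2}{y^2},\qquad u=a-v,\qquad\text{so that}\qquad y^{-2}=1+\frac{v+T}b .
\]
Since $t'=-k\sqrt v/y<0$, we can regard all quantities as functions of $t$. Let $\beta=-v_t/2$ and $h=t\beta$. From $\nu=\gamma\times\gamma'$ we obtain $bl/k=v+h$ and $\beta=\sqrt v\,\nu_z/\nu_x$. Together with $|\nu|=1$, this gives
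\begin{equation}\label{eq:chart}
h=u+g,\qquad k^2=\frac b{y^2\,\Xi},\qquad\text{where}\quad\Xi=v+\beta^2+\frac{(a+g)^2}b .
\end{equation}

Next, $(\nu_z/\nu_x)'=-\kappa y/\nu_x^2$, whence $v\beta_t=-\beta^2+gy^2\Xi$. An expansion shows that $y^2\Xi=\beta^2+v\Theta$, where
\begin{equation}\label{eq:Theta}
\Theta=1-\frac{(t-\beta)^2}{b+v+T}=\frac{M+g+h(1-h/T)}{M-u+T}.
\end{equation}
Therefore
\begin{equation}\label{eq:graph}
u_t=2\beta,\qquad g_t=-\beta+t\Bigl(\Theta g-\frac{\beta^2(1-g)}v\Bigr).
\end{equation}
The meridian $u=\beta=0$ is a solution of the second order equation for $v(t)$. By uniqueness, $u$ and $\beta$ never vanish simultaneously on $\gamma$. At $s=0$ we have $u=a$ and $g=1$.

From now on $M\ge299/3$. By \eqref{eq:Theta},
\begin{equation}\label{eq:tau}
\Theta\le1,\qquad\text{and}\qquad T\Theta\ge\tau(T):=\frac{99\,T}{99+T}\quad\text{if }u,g\ge0\text{ and }h\le T .
\end{equation}

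We shall compare $u$ with $\lambda(T)\,g$ for a suitable function $\lambda$. Let $(\lambda_*,T_*)=(1/3,20)$ if $a=1/3$, and $(\lambda_*,T_*)=(2/3,38/3)$ otherwise. Define
\[
\lambda(T)=\begin{cases}
\frac56-\frac1{24}(8-T)^2,&0\le T\le8,\\[2pt]
\frac56,&8\le T\le9,\\[2pt]
\frac56-\frac1{22}(T-9),&9\le T\le T_* .
\end{cases}
\]
Then $\lambda(T_*)=\lambda_*\le a$.

\begin{lemma}\label{lem:barrier}
The following inequalities hold, with either one-sided derivative at $T=9$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item $\lambda T+2T\lambda_T>(1+\lambda)(2+\lambda)$ for $0\le T\le8$.
\item $\lambda\tau+2T\lambda_T>(1+\lambda)(2+\lambda)+\frac14(1+\lambda)^2$ wherever $\lambda>0$.
\item $\lambda_*\tau(T)>(1+\lambda_*)(3+2\lambda_*)$ for $T\ge T_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference of the two sides of (i) is $\Pi/576$, where
\[
\Pi=64+16(T-1)^2+T^3(8-T)>0 .
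\]

If $\lambda>0$ then $T>3.5$. Since $T-\tau\le T^2/99$, for (ii) on $[3.5,8]$ it suffices that $\Pi>576\lambda T^2/99+144(1+\lambda)^2$. On $[3.5,5]$ we have $\lambda\le11/24$, so the right side is less than $3T^2+307$. The function $\Pi-3T^2$ is increasing there and exceeds $320$ at $T=3.5$. On $[5,8]$ the right side is less than $5T^2+484$. The function $\Pi-5T^2$ is concave there, with end values $570$ and $528$.

On $[8,9]$, inequality (ii) follows from $\frac56\tau(8)>6.16>\frac{869}{144}$. On $[9,20]$ the difference of its two sides is concave, and its end values exceed $0.02$ and $0.17$. Finally, (iii) follows from $\frac13\tau(20)>5.5>\frac{44}9$ and $\frac23\tau(\frac{38}3)>7.4>\frac{65}9$.
\end{proof}

For $a\ge4/3$ this barrier will suffice. For the three smaller values of $a$ it must be truncated, and the truncation is controlled by \eqref{eq:upper}.

\begin{lemma}\label{lem:flat}
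Let $a\le1$. Then $\gamma$ has no point with $t>0$, $T\le T_*$, $g>0$ and $u=a/5\le\lambda(T)\,g$.
\end{lemma}

\begin{proof}
Here $b>98$. By \eqref{eq:chart},
\[
y^2W\omega=b^{(1-a)/2}y^{M-2}v^{(a+1)/2}\,\Xi^{-3/2}g_t .
\]
So \eqref{eq:upper} implies
\begin{equation}\label{eq:K}
\mathcal K:=y^{M-2}\Bigl(\frac v{a+1}\Bigr)^{a/2}\Bigl(\frac v\Xi\Bigr)^{3/2}\frac{g_t}v
\le\sqrt{\frac\pi2}\,\frac{N}{(b+1)(b-1)^2}<\frac{1.27}{(b-1)^2}.
\end{equation}

\emph{Step 1: a lower bound for $\mathcal K$.} At a point as in the statement, $v=4u\ge4/15$. Also $\lambda\ge u\ge1/15$, so $T>3.7$. Put $\mu=u/g\le5/6$. By \eqref{eq:graph},
\[
\frac{tg_t}g=T\Theta-(1+\mu)-(1+\mu)^2\,\frac{g(1-g)}v .
\]
If $\mu\le1/3$, the two subtracted terms add up to at most $\frac43+\frac{16}9\cdot\frac{15}{16}=3$. If $1/3\le\mu\le5/6$, they add up to at most $1+\mu+(1+\mu)^2/(4\mu)$, which is convex and less than $3$ at both ends. Hence $tg_t\ge(\tau-3)g$ by \eqref{eq:tau}.

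Moreover $g\ge v/(4\lambda)$, and $g\le1$ gives
\[
\frac\Xi v\le1+\frac{(1+u)^2}{4uT}+\frac{5(a+1)^2}{4ab}\le1.07+\frac{4.27}T .
\]
Therefore
\begin{equation}\label{eq:Klow}
\mathcal K\ge y^{M-2}\Bigl(\frac{4a}{5(a+1)}\Bigr)^{a/2}\frac{\tau-3}{4\lambda\sqrt T}\Bigl(1.07+\frac{4.27}T\Bigr)^{-3/2}.
\end{equation}

\emph{Step 2: the case $T\le13$.} We have $y^{M-2}\ge y^b\ge e^{-(T+0.8)/2}$, $\tau\ge0.88\,T$ and $\lambda\le5/6$. The second factor in \eqref{eq:Klow} exceeds $0.63$ for $a=1/3,2/3,1$. So
\[
\mathcal K\ge0.189\,e^{-(T+0.8)/2}\,\frac{T(0.88\,T-3)}{(1.07\,T+4.27)^{3/2}} .
\]
The right side is log-concave on $[3.7,13]$, and it exceeds $2.6\cdot10^{-4}$ at both ends. This contradicts \eqref{eq:K}, whose right side is less than $1.4\cdot10^{-4}$.

\emph{Step 3: the case $13\le T\le20$.} Now $a=1/3$, $v=4/15$ and $b\ge298/3$, and
\[
y^{M-2}=\Bigl(1+\frac{T+v}b\Bigr)^{-(b-5/3)/2}.
\]
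The logarithmic derivative of this factor with respect to $T$ is less than $-0.4$. Those of $1/\lambda$, of $\tau-3$ and of the last factor in \eqref{eq:Klow} are less than $0.14$, $0.12$ and $0.04$. So the right side of \eqref{eq:Klow} is smallest at $T=20$. There, with $\theta=304/15$, it gives
\[
(b-1)^2\mathcal K\ge1.2\,(b-1)^2\Bigl(1+\frac\theta b\Bigr)^{-(b-5/3)/2}.
\]
The logarithmic derivative of the right side with respect to $b$ is at least
\[
\frac2b-\frac{\theta(\theta+5/3)}{2b(b+\theta)}>0 .
\]
At $b=298/3$ the right side exceeds $1.2\cdot1.11>1.27$. This again contradicts \eqref{eq:K}.
\end{proof}

We can now show that the curvature does not vanish before the profile has crossed the equator.

\begin{proposition}\label{prop:convex}
If $M\ge299/3$, then $g>0$ on the arc $z\ge0$. In particular $bx^2>ay^2$ at the point where $z=0$.
\end{proposition}

\begin{proof}
Let $I$ be the maximal initial arc on which $g>0$ and $t>0$. The operator $D=-t\,d/dt$ differentiates in the direction of travel. At a point of $I$ where $u=\lambda g$, for any function $\lambda$ of $T$, equations \eqref{eq:chart} and \eqref{eq:graph} give
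\begin{equation}\label{eq:contact}
\frac{D(u-\lambda g)}g=\lambda T\Theta+2T\lambda_T-(1+\lambda)(2+\lambda)-(1+\lambda)^2\mathcal N,
\qquad \mathcal N=\frac{u(1-g)}v .
\end{equation}
In what follows, at every such point with $\lambda>0$ we shall have $h\le2<T$, so that \eqref{eq:tau} applies.

\emph{Step 1: $u\ge\lambda_*g$ on $I\cap\{T\ge T_*\}$.} Take a constant $\lambda<\lambda_*$ which is so close to $\lambda_*$ that it still satisfies Lemma~\ref{lem:barrier}(iii). At $s=0$ we have $u>\lambda g$. At a point with $u=\lambda g$ we have $v\ge\lambda(1-g)$, so $\mathcal N\le1$ and \eqref{eq:contact} is positive. Hence there is no first such point. Let $\lambda\to\lambda_*$.

\emph{Step 2: $u\ge\min\{\lambda(T)g,\,u_1\}$ on $I\cap\{T\le T_*\}$}, where $u_1=a/5$ if $a\le1$, and $u_1=+\infty$ if $a\ge4/3$. The inequality holds at the first point of this arc, either by Step 1 or because $u=a$ and $g=1$ there. Suppose that it fails somewhere, and consider the infimum of the times at which it fails. Equality holds at that time, so $u=\lambda g<u_1$ by Lemma~\ref{lem:flat}. It suffices to show that \eqref{eq:contact} is positive there.

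If $\lambda\le0$, then $\mathcal N\le0$ and $\lambda T\Theta\ge\lambda T$, so Lemma~\ref{lem:barrier}(i) applies. If $\lambda>0$, then $\mathcal N\le1/4$. For $a\le1$ this follows from $u<a/5$. For $a\ge4/3$ it follows from
\[
\lambda g(5-4g)\le\frac56\cdot\frac{25}{16}<a .
\]
So Lemma~\ref{lem:barrier}(ii) applies.

\emph{Step 3: conclusion.} Suppose that $g$ first vanishes at $t_1\ge0$. Then $g_t(t_1)\ge0$.

If $t_1>0$, Steps 1 and 2 give $t_1\beta=u\ge0$ at that point. By \eqref{eq:graph}, $g_t=-\beta-t_1\beta^2/v$ there, so $\beta=u=0$.

If $t_1=0$, then $u=-g=0$ and $g_t=-\beta$ at that point, so $\beta\le0$. Dividing the inequality of Step 2 by $t$ and letting $t\to0^+$, we get $2\beta\ge-\lambda(0)\beta=\frac{11}6\beta$. Again $\beta=u=0$.

Both cases are impossible, because $\gamma$ is not the meridian. Finally, at $t=0$ we have $g=v-a$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:C}}]
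Let $\gamma$ be a simple spanning profile other than the equator, normalized as above. By Proposition~\ref{prop:convex}, $bx^2>ay^2$ at its only point with $z=0$. The curve $(y,x,-z)$, traversed backwards, satisfies the same hypotheses with $a$ and $b$ interchanged. Hence $ay^2>bx^2$ at the same point, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:A}(iii)}]
Let $n\ge301$ be odd. By Theorem~\ref{thm:B}, an embedded proper biconservative hypersphere of $\Sph^n$ is generated by a simple spanning profile for $SO(p+1)\times SO(q+1)$, with $p+q=n-2\ge299$. By Theorem~\ref{thm:C} this profile is the equator. Then $f=0$, a contradiction.
\end{proof}

\begin{remark}
For integers $a,b\ge1$, equation \eqref{eq:laplace} is the profile equation of the $O(a+1)\times O(b+1)$-invariant minimal hypersurfaces. Invariant embedded hyperspheres have simple spanning profiles \cite[Lemma~4.1]{CLW}. So Theorem~\ref{thm:C} shows that the minimal ones are equatorial whenever $a+b\ge100$. In these dimensions, this adds the cases $a=1,2$ to \cite[Theorem~1.2]{CLW}.
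\end{remark}

\begin{remark}
Let $n$ be odd with $35\le n\le299$. By Theorem~\ref{thm:B} and Lemma~\ref{lem:two}, an embedded proper biconservative hypersphere of $\Sph^n$ exists if and only if two caps match, as in Proposition~\ref{prop:match}, for one of the groups $SO(p+1)\times SO(q+1)$ with $p+q=n-2$. What is left open is therefore a finite list of intersection problems for pairs of plane curves.
\end{remark}

\end{document}
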